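\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathtools,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Questions*}{Questions}
\newtheorem*{FQuestions*}{Further Questions}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dgsp}{DgSp}
\newcommand{\degT}{\deg_{\mathrm{T}}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\geqT}{\geq_{\mathrm{T}}}
\newcommand{\leqe}{\leq_{\mathrm{e}}}
\newcommand{\equive}{\equiv_{\mathrm{e}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dnc}{\mathrm{DNC}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
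\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{{\downarrow}}
\newcommand{\rst}{{\restriction}}
\newcommand{\smf}{{}^\smallfrown}
\newcommand{\iso}{\cong}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Cohesive powers realize every degree spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much a cohesive power can encode. For every $X \geqT 0''$ there is a cohesive set $C \leqT X$ with two properties. The cohesive products over $C$, in any finite relational language, are exactly the structures with an $X$-computable presentation. The degree spectra of the cohesive powers over $C$ are exactly the degree spectra that contain the degree of $X$. We compute one graph whose cohesive powers realize the spectrum of every countable structure, and one copy of $\omega$ whose cohesive powers realize the spectrum of every countable linear order. We also characterize the degrees of cohesive powers over $\Delta_2$ cohesive sets, and we show that the $\Delta_{k+1}$ bound of Gonzalez and Shafer for powers over $\Delta_k$ cohesive sets is optimal.
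\end{abstract}

\maketitle

\section{Introduction}

A \emph{cohesive product} $\prod_C \mc{A}_n$ is an effective version of an ultraproduct. Its factors are uniformly computable structures, its elements are represented by partial computable functions, and a cohesive set $C$ decides which statements hold almost everywhere. When all the factors equal $\mc{A}$, it is the \emph{cohesive power} $\prod_C \mc{A}$, defined by Dimitrov~\cite{Dim}. Effective powers of the standard model of arithmetic have a much longer history (see~\cite{Hir,Shav}), and Tennenbaum's theorem shows that they have no computable presentations. So the construction can turn a computable structure into a non-computable one. We ask which kinds of non-computability it can produce. The usual measure is the \emph{degree spectrum} of a structure, the set of Turing degrees that compute a presentation of it.

Much of the work on cohesive powers identifies the powers of particular structures~\cite{DHMSSV,Sha,HS,DHKS}. For instance, write $\omega$ and $\eta$ for the order-types of $\Nb$ and $\Qb$. Dimitrov, Harizanov, Morozov, Shafer, Soskova, and Vatev~\cite{DHMSSV} obtain $\omega+\eta$, as well as $\omega$ followed by various shuffle sums, as cohesive powers of computable copies of $\omega$. Shafer~\cite{Sha} obtains each of these over all $\Delta_2$ cohesive sets at once. The results closest to ours are due to Gonzalez and Shafer.

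\begin{Theorem}[{\cite[Propositions~3.1 and~3.2, Theorems~3.3 and~4.3]{GS}}]\label{thm-GS}\
\begin{enumerate}[(1)]
\item For a certain computable structure $\mc{A}$, every set is computable from all presentations of some cohesive power of $\mc{A}$.
\item For $k \geq 2$, cohesive products over $\Delta_k$ cohesive sets have $\Delta_{k+1}$ presentations.
\item For a certain computable graph, all presentations of all its cohesive powers compute $0''$.
\item For a certain computable linear order, no cohesive power has a computable presentation.
\end{enumerate}
\end{Theorem}

Items (2) and (3) together identify one non-trivial spectrum exactly, namely the cone above $0''$. Gonzalez and Shafer go on to pose the following problems, which we list with their numbering.

\begin{Questions*}[\cite{GS}]\
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item How strong is the cohesive power construction as a means of encoding?
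\item Besides $0''$, which degrees arise as the common degree of the powers of one computable structure over all $\Delta_2$ cohesive sets?
\item Which spectra of linear orders are spectra of cohesive powers of linear orders?
\item For $k>2$, is the $\Delta_{k+1}$ bound optimal? Can a single structure witness this over every strictly $\Delta_k$ cohesive set?
\end{enumerate}
\end{Questions*}

Our main theorem answers Questions~(4) and~(6). Taking products over a suitable cohesive set is exactly as strong as computing with a prescribed oracle.

\begin{Theorem}\label{thm-main}
For every $X \geqT 0''$ there is a cohesive set $C \leqT X$ with the following properties.
\begin{enumerate}[(1)]
\item A countable structure in a finite relational language is isomorphic to a cohesive product over $C$ if and only if it has an $X$-computable presentation. The factors can be chosen finite.
\item The degree spectra of the cohesive powers over $C$ are exactly the degree spectra of countable structures that contain $\degT(X)$. Powers of computable graphs realize all of them.
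\item The degree spectra of the cohesive powers of computable linear orders over $C$ are exactly the degree spectra of countable linear orders that contain $\degT(X)$. Powers of computable copies of $\omega$ realize all of them.
\end{enumerate}
\end{Theorem}

By Theorem~\ref{thm-GS}(3), neither (1) nor (2) can hold for any cohesive set unless $X \geqT 0''$. For $X = 0''$ the set $C$ is $\Delta_3$, and this is also sharp. Item (1) fails for $\Delta_2$ sets because products over them are $\Sigma_1$-recursively saturated~\cite{Sha} and $(\Nb;<)$ is not. Item (2) fails for them by Proposition~\ref{prop-gap} below.

We can also hold the structure fixed and vary the cohesive set. We then control the power up to isomorphism.

\begin{Theorem}\label{thm-universal}
There are computable graphs $\mc{G}$ and $\mc{J}$ and a computable copy $\mc{L}$ of $\omega$ such that the following hold for every set $X$.
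\begin{enumerate}[(1)]
\item For every $X$-computable graph $\mc{B}$ there is a cohesive $C \leqT X \oplus 0''$ with $\prod_C \mc{G} \iso \mc{J} \sqcup \mc{B}$.
\item For every $X$-computable linear order $\mc{B}$ there is a cohesive $C \leqT X \oplus 0''$ with $\prod_C \mc{L} \iso \omega + \eta + \mc{B} + \eta$.
\end{enumerate}
Consequently, every countable structure has the same degree spectrum as some cohesive power of $\mc{G}$, and every countable linear order has the same degree spectrum as some cohesive power of $\mc{L}$.
\end{Theorem}

In particular, every Turing degree is the degree of a cohesive power of $\mc{G}$. By the theorem of Slaman~\cite{Sla} and Wehner~\cite{Weh}, some cohesive power of $\mc{G}$ has exactly the non-zero degrees as its spectrum.

Theorem~\ref{thm-GS}(1) already puts arbitrary information into a power. The difficulty in prescribing a spectrum is to keep all other information out. Suppose that we approximate $\mc{B}$ by finite structures $\mc{A}_n$ and take a power of their disjoint union. The product $\prod_C \mc{A}_n$ normally has non-standard elements that do not belong to $\mc{B}$. Moreover, the power contains the product $\prod_C \mc{A}_{\theta(n)}$ for every computable reindexing $\theta$, and each of these may encode something else. We solve the first problem by making $\mc{A}_n$ grow so slowly that no partial computable function reaches beyond a fixed finite part of $\mc{B}$. We solve the second with a co-c.e.\ set that has exactly one non-standard element in the power, the class of the identity function. Every other non-standard factor can then be recognized and overwritten.

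Finally, we address Questions~(5) and~(7). Say that a set $A$ \emph{represents} $\degT(X)$ if $A$ is enumeration equivalent to $X \oplus \ol{X}$.

\begin{Theorem}\label{thm-degrees}
Let $\mathbf{d}$ be a Turing degree.
\begin{enumerate}[(1)]
\item There is a computable structure all of whose cohesive powers have degree $\mathbf{d}$ if and only if a $\Pi_2$ set represents $\mathbf{d}$.
\item Some cohesive power over some $\Delta_2$ cohesive set has degree $\mathbf{d}$ if and only if $\mathbf{d}$ is represented by a set $A$ such that every set enumeration reducible to $\ol{A} \oplus \ol{0'}$ is $\Delta_3$.
\item For each $k \geq 2$, the degrees of cohesive powers over $\Delta_k$ cohesive sets include $0^{(k)}$, but they do not include every degree below $0^{(k)}$.
\end{enumerate}
\end{Theorem}

Thus the first part of Question~(7) has a positive answer. The second part has a negative one (Corollary~\ref{cor-optimal}). For Question~(5), item (1) gives a sufficient condition and item (2) a necessary one. The condition in (1) is exact when `$\Delta_2$' is replaced by `$\Delta_k$' for any $k \geq 3$. We do not know whether it is exact for $k=2$.

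Section~\ref{sec-bak} fixes notation and relates cohesive sets to prime filters. Section~\ref{sec-machine} builds the cohesive sets, and Section~\ref{sec-structures} uses them to prove Theorems~\ref{thm-main} and~\ref{thm-universal}. Section~\ref{sec-degrees}, which relies only on Section~\ref{sec-bak}, proves Theorem~\ref{thm-degrees}. Section~\ref{sec-q} lists some open problems.

\section{Background}\label{sec-bak}

Our general references are~\cite{Soa} for computability and~\cite{Mon} for computable structures.

\subsection*{Computability notation}

We write $\varphi_e$ for the $e$th partial computable function, $W_e$ for its domain, and $F_u$ for the finite set with canonical index $u$. By convention, if the stage $s$ approximation $\varphi_{e,s}(n)$ converges, then both $n$ and $\varphi_e(n)$ are less than $s$. The symbol $\sqsubseteq$ denotes the initial segment relation, $\ol{A}$ is the complement of $A$, and $A \subseteq^* B$ says that $A \setminus B$ is finite.

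Enumeration reducibility $B \leqe A$ means that $B = \{x : \exists u\, (\la x,u \ra \in \Gamma \land F_u \subseteq A)\}$ for some c.e.\ set $\Gamma$. A set is c.e.\ in $X$ if and only if it is enumeration reducible to $X \oplus \ol{X}$. Hence a set that represents $\mathbf{d}$ is c.e.\ in exactly the degrees above $\mathbf{d}$.

\subsection*{Structures and their spectra}

Structures are countable and non-empty, languages are computable, and graphs are undirected and have no loops. The \emph{degree spectrum} $\dgsp(\mc{A})$ consists of the degrees that compute a presentation of $\mc{A}$. Its least element, if there is one, is the \emph{degree} of $\mc{A}$. We use two known theorems.

\begin{Theorem}[Hirschfeldt, Khoussainov, Shore, and Slinko~\cite{HKSS}]\label{thm-HKSS}
Every structure has the same degree spectrum as some graph.
\end{Theorem}

The statement in~\cite{HKSS} excludes automorphically trivial structures. This is no restriction under our definition of the spectrum, since we may make the language relational and adjoin a disjoint copy of $(\Qb;<)$ in new symbols.

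\begin{Theorem}[Knight~\cite{Kni}; see also~\cite{Mon}]\label{thm-Knight}
A set is c.e.\ in every presentation of $\mc{A}$ if and only if it is enumeration reducible to the existential type of some tuple from $\mc{A}$.
\end{Theorem}

\subsection*{Cohesive products and prime filters}

An infinite set $C$ is \emph{cohesive} if each c.e.\ set contains either finitely many or all but finitely many elements of $C$. There are $\Pi_1$ cohesive sets~\cite[Theorem~X.3.3]{Soa}. When $C$ is understood, \emph{almost everywhere} (a.e.)\ means for all but finitely many $n \in C$. A Boolean combination of c.e.\ conditions on $n$ either holds a.e.\ or fails a.e.

A \emph{$C$-function} is a partial computable function that is defined a.e. By cohesiveness, a $C$-function is either a.e.\ constant or tends to infinity along $C$. We call it \emph{stray} if it is neither a.e.\ constant nor a.e.\ equal to the identity function $\id$.

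Let $(\mc{A}_n : n \in \Nb)$ be a uniformly computable sequence of structures. The elements of $\prod_C \mc{A}_n$ are the classes $[\varphi]$, modulo a.e.\ equality, of the $C$-functions with $\varphi(n) \in |\mc{A}_n|$ a.e. Functions and constants are interpreted pointwise, and a relation holds in the product if it holds a.e. An existential formula is true of $[\psi_1],\dots,[\psi_m]$ if and only if it is true of $\psi_1(n),\dots,\psi_m(n)$ in $\mc{A}_n$ a.e.~\cite[Theorem~2.7]{DHMSSV}.

The product depends on $C$ only through the set
\[
T_C = \{e : C \subseteq^* W_e\}.
\]
Since $T_C(e) = \lim_{n \in C} W_e(n)$, we have $T_C \leqT (C \oplus 0')'$. The next lemma refines Theorem~\ref{thm-GS}(2) by using only positive information about $T_C$.

\begin{Lemma}\label{lem-upper}
If $T_C$ is c.e.\ in $X$, then every cohesive product over $C$ has an $X$-computable presentation.
\end{Lemma}

\begin{proof}
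Using $X$, list as $i_0,i_1,\dots$ the indices $i$ with $\varphi_i(n) \in |\mc{A}_n|$ a.e. Consider an atomic formula and a tuple of listed functions. The $n$ at which the values exist in $\mc{A}_n$ and satisfy the formula form a c.e.\ set, and so do the $n$ at which they exist and falsify it. Exactly one of these two sets has its index in $T_C$, so $X$ decides the formula by waiting. Take as domain the set of $m$ such that $[\varphi_{i_m}] \neq [\varphi_{i_\ell}]$ for all $\ell<m$.
\end{proof}

A \emph{prime filter} is here a non-empty family of infinite c.e.\ sets that is closed under finite intersections and c.e.\ supersets, and that contains one of two c.e.\ sets whenever it contains their union. Shavrukov~\cite{Shav} shows that prime filters and cohesive sets give the same powers. We need an effective form of this correspondence. The argument is of the kind used by Jockusch and Stephan~\cite{JS}.

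\begin{Lemma}\label{lem-filter}
Let $\mf{p}$ be a prime filter, and let $T = \{e : W_e \in \mf{p}\}$. If $Y \geqT 0'$ and $T \leqT Y'$, then there is a cohesive set $C \leqT Y$ with $T_C = T$.
\end{Lemma}

\begin{proof}
Fix $m$. Let $U$ be the intersection of the $W_e \in \mf{p}$ with $e<m$, and let $V$ be the union of the $W_e \notin \mf{p}$ with $e<m$. Then $U \in \mf{p}$, and no union of $V$ with a finite set is in $\mf{p}$. Hence $U \setminus V$ is infinite.

Let $(T_t)$ be a $Y$-computable approximation to $T$. Given $c_0<\dots<c_{m-1}$, use $Y$ to search for $t \geq m$ and a larger number $c_m$ such that, for all $e<m$, $c_m \in W_e$ if and only if $e \in T_t$. The search halts by the first paragraph. For each $e$ and all large $m$, we have $c_m \in W_e$ if and only if $e \in T$. Put $C = \{c_m : m \in \Nb\}$.
\end{proof}

\section{Passing an oracle through a cohesive set}\label{sec-machine}

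We attach to each number $n$ a binary string that grows finitely often, and we enumerate a set $D$ of discarded numbers. The construction uses no oracle. Nevertheless, any set $Z$ can afterwards be read off along a suitable cohesive set. We write $D_s$ for the part of $D$ enumerated by the end of stage $s$.

\begin{Theorem}\label{thm-machine}
There are a c.e.\ set $D$ and a computable array of binary strings $\sigma_{n,0} \sqsubseteq \sigma_{n,1} \sqsubseteq \cdots$ with $|\sigma_{n,s}| \leq n$ such that the following holds. For every set $Z$ there is a cohesive set $C \leqT Z \oplus 0''$ such that $T_C$ is c.e.\ in $Z \oplus 0''$ and
\begin{enumerate}[(a)]
\item $n \notin D$ a.e.;
\item for every $k$, $\exists s\, (Z \rst k \sqsubseteq \sigma_{n,s})$ a.e.;
\item for every $C$-function $\varphi$ there is a $k$ such that $\sigma_{n,\varphi(n)} \sqsubseteq Z \rst k$ a.e.;
\item for every stray $C$-function $\theta$, $\theta(n) \in D$ a.e.
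\end{enumerate}
\end{Theorem}

\begin{proof}
We move numbers down a tree, in the manner of Lachlan's constructions of hyperhypersimple sets~\cite{Lac} and of the pinball machines in~\cite{Soa}. To go one level down, a number $n$ must wait for a computation $\varphi_e(n)$. It then tries to discard the value $\varphi_e(n)$, and it receives one more bit. All choices of index and bit are tried in parallel.

\medskip

\noindent\emph{Nodes and gates.}
A \emph{node} is a finite sequence of triples $(e,b,o)$ with $e \in \Nb$, $b \in \{0,1\}$, and $o \in \Nb \cup \{\infty\}$. Its \emph{label} is the string of its bits $b$. A \emph{gate} is a triple $g = (\alpha,e,b)$, where $\alpha$ is a node. We code gates by numbers. At any time a gate is empty or holds one number. If $g$ has so far released $u$ numbers, $t$ of them with outcome $\infty$, then its \emph{defense rank} is $\la g,u \ra$ and its \emph{attack rank} is $\la g,t \ra$.

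To \emph{deliver} $n$ to a node $\alpha$, enumerate $n$ into a set $R_\alpha$. If $\la 2e+b,i \ra$ numbers were delivered to $\alpha$ before $n$, offer $n$ to the gate $(\alpha,e,b)$. The gate takes $n$ if it is empty and $n > |\alpha|$. Otherwise $n$ never moves again.

\medskip

\noindent\emph{Stage $s$.}
Deliver $s$ to the empty node. Then call a gate $(\alpha,e,b)$ \emph{ready} if it holds a number $n$ with $\varphi_{e,s}(n)\da$. If no gate is ready, end the stage. Otherwise, let $g = (\alpha,e,b)$ be the ready gate holding the least number $n$. Let $v = \varphi_e(n)$, and let $q$ be the attack rank of $g$.
\begin{itemize}
\item If $v \leq q$, or if $v$ is held by a gate of defense rank less than $q$, set $o = v$.
\item Otherwise, set $o = \infty$. If in addition $v \neq n$, enumerate $v$ into $D$ and \emph{remove} it from the gate holding it, if there is one. A removed number never moves again, and a removal does not count as a release.
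\end{itemize}
Now $g$ \emph{releases} $n$ with outcome $o$, and we deliver $n$ to $\alpha\smf(e,b,o)$. This ends the stage.

Let $\sigma_{n,s}$ be the label of the last node to which $n$ has been delivered by the end of stage $s$, or the empty string if $s<n$.

\medskip

\noindent\emph{Verification.}
The nodes visited by $n$ form a chain, and each has length at most $n$. So the strings are as required, $R_\beta \subseteq R_\alpha$ whenever $\alpha \sqsubseteq \beta$, and each number is released finitely often. No gate ever holds a member of $D$. Indeed, a number is removed when it enters $D$, the number $s$ is not in $D$ at the start of stage $s$, and a gate does not enumerate the number it is releasing. Finally, a gate handles numbers one at a time in the order offered, and each non-empty node is supplied by a single gate. By induction on $|\alpha|$, the set $R_\alpha$ is enumerated in increasing order. Hence it is computable.

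\begin{Claim}\label{cl-rank}
For each $r$, only finitely many numbers are ever held by a gate while its defense rank is $r$.
\end{Claim}

\begin{proof}
Only one gate can have defense rank $r$, and a release changes its rank permanently. A number held at rank $r$ can be removed only by an action with outcome $\infty$ and attack rank $q \leq r$. Each $q$ is the attack rank of at most one action with outcome $\infty$. So there are at most $r+1$ such removals, and at most $r+2$ numbers are held at rank $r$.
\end{proof}

\begin{Claim}\label{cl-flow}
Suppose that $R_\alpha$ is infinite. Then $R_\alpha \not\subseteq D$. Moreover, if $\varphi_e$ is total and $b \in \{0,1\}$, then $R_{\alpha\smf(e,b,o)}$ is infinite for some $o$.
\end{Claim}

\begin{proof}
Every gate $g = (\alpha,e,b)$ is offered infinitely many numbers. If it releases only finitely many, then its defense rank settles, so by Claim~\ref{cl-rank} it takes only finitely many. It cannot be empty from some stage on, so it holds some number forever.

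If $\varphi_e$ is nowhere defined, then $g$ releases nothing. The number that it holds forever is in $R_\alpha \setminus D$.

If $\varphi_e$ is total, then $g$ cannot hold a number $n$ forever, because it would be ready from some stage on and the numbers below $n$ are released only finitely often. Thus $g$ releases infinitely many numbers. If the outcome $\infty$ occurs infinitely often, we are done. If not, the attack rank of $g$ settles at some $q$. Every later outcome is at most $q$ or is a number held at some defense rank below $q$. By Claim~\ref{cl-rank} these outcomes lie in a finite set, so one of them occurs infinitely often.
\end{proof}

Fix $Z$, and let $e_0<e_1<\cdots$ be the indices of the total computable functions. Let $\alpha_0$ be the empty node, so that $R_{\alpha_0} = \Nb$. By Claim~\ref{cl-flow}, we can choose
\[
\alpha_{k+1} = \alpha_k\smf(e_k,Z(k),o_k)
\]
with $R_{\alpha_{k+1}}$ infinite. Being infinite is a $\Pi_2$ property, so we can make these choices computably in $Z \oplus 0''$. Write $R_k$ for $R_{\alpha_k}$, and let $\mf{p}$ consist of the c.e.\ sets that include some $R_k$.

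\begin{Claim}\label{cl-prime}
The family $\mf{p}$ is a prime filter.
\end{Claim}

\begin{proof}
Only primeness needs proof. Suppose that $R_j \subseteq U \cup V$ with $U$ and $V$ c.e. As $R_j$ is computable, there is a total computable $f \colon \Nb \to \{0,1\}$ such that each $n \in R_j$ is in $U$ if $f(n)=0$ and in $V$ if $f(n)=1$. Choose $k \geq j$ with $f = \varphi_{e_k}$. An outcome $\infty$ requires the computed value to exceed the attack rank, and it changes that rank permanently. Since $f$ is bounded and $R_{k+1}$ is infinite, $o_k \neq \infty$. So $f$ is constant on $R_{k+1}$, and $R_{k+1}$ is included in $U$ or in $V$.
\end{proof}

The relation $R_\alpha \subseteq W_e$ is $\Pi_2$, so $\{e : W_e \in \mf{p}\}$ is c.e.\ in $Z \oplus 0''$. By Lemma~\ref{lem-filter}, this set equals $T_C$ for some cohesive $C \leqT Z \oplus 0''$. Claim~\ref{cl-flow} gives $D \notin \mf{p}$, which proves (a). Item (b) holds because $C \subseteq^* R_k$ and $\alpha_k$ has label $Z \rst k$.

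Let $\varphi$ be a $C$-function. Then $\dom(\varphi)$ includes some computable set $R_j$, so $\varphi$ agrees on $R_j$ with a total function $\varphi_{e_k}$, where we may take $k \geq j$. Each $n \in R_{k+1}$ is delivered to $\alpha_{k+1}$ at a stage greater than $\varphi_{e_k}(n) = \varphi(n)$. Hence $\sigma_{n,\varphi(n)} \sqsubseteq Z \rst k$ for all $n \in R_{k+1}$, which proves (c). If $o_k \neq \infty$, then $\varphi$ is constant on $R_{k+1}$. If $o_k = \infty$, then every $n \in R_{k+1}$ satisfies $\varphi(n) = n$ or $\varphi(n) \in D$, and by cohesiveness one of these holds a.e. This proves (d).
\end{proof}

From now on, $C_Z$ denotes the cohesive set given by Theorem~\ref{thm-machine} for $Z$. Below a fixed bound, the enumeration of $D$ eventually stops. The next lemma says that, seen from inside the power, it never stops below a non-standard bound.

\begin{Lemma}\label{lem-late}
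Let $C = C_Z$, and let $\theta$ and $\psi$ be $C$-functions with $\theta$ not a.e.\ constant. Then for almost every $n \in C$, some number less than $\theta(n)$ enters $D$ after stage $\psi(n)$.
\end{Lemma}

\begin{proof}
Let $\chi(n)$ be the largest $x < \min(\theta(n),n)$ with $x \notin D_{\psi(n)}$, if there is one. This function is partial computable. For each $x \notin D$, $\chi(n)$ is defined and at least $x$ a.e. By (a) there are infinitely many such $x$, so $\chi$ is a $C$-function that tends to infinity. Since $\chi(n)<n$, it is stray. By (d), $\chi(n) \in D \setminus D_{\psi(n)}$ a.e.
\end{proof}

\section{Graphs and linear orders with prescribed cohesive powers}\label{sec-structures}

We now read the strings $\sigma_{n,s}$ as descriptions of finite structures. Let $\mf{K}$ be the class of graphs, the class of linear orders, or the class of all structures in a given finite relational language.

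\begin{Definition}
A \emph{scheme} for $\mf{K}$ is a computable map that assigns to each binary string $\sigma$ the code of a finite structure $\mc{S}[\sigma] \in \mf{K}$ on an initial segment of $\Nb$, in such a way that $\mc{S}[\sigma]$ is a substructure of $\mc{S}[\tau]$ whenever $\sigma \sqsubseteq \tau$. For a set $Z$, put $\mc{S}[Z] = \bigcup_k \mc{S}[Z \rst k]$.
\end{Definition}

\begin{Lemma}\label{lem-scheme}
If $\mc{B} \in \mf{K}$ has an $X$-computable presentation, then $\mc{B} \iso \mc{S}[X]$ for some scheme $\mc{S}$. For graphs, and likewise for linear orders, there is one scheme $\mc{U}$ such that, for all $X$, every $X$-computable member of the class is isomorphic to $\mc{U}[Z]$ for some $Z \leqT X$.
\end{Lemma}

\begin{proof}
We may assume that the domain of $\mc{B}$ is $\Nb$ or a finite initial segment of $\Nb$. Choose $e$ so that $\varphi_e^X(m)$ codes the restriction of $\mc{B}$ to $\{0,\dots,m\}$ when $m \in |\mc{B}|$ and diverges otherwise. Given $\sigma$, take the largest $m \leq |\sigma|$ such that $\varphi^\sigma_{e,|\sigma|}(0),\dots,\varphi^\sigma_{e,|\sigma|}(m)$ code a chain of substructures in $\mf{K}$ that has domains $\{0\},\dots,\{0,\dots,m\}$ and begins with $\mc{B} \rst \{0\}$. Let $\mc{S}[\sigma]$ be the last member of this chain, or $\mc{B} \rst \{0\}$ if there is no such $m$.

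There is only one graph and only one linear order on $\{0\}$. For these classes the recipe therefore defines a scheme $\mc{S}_e$ uniformly in $e$. Put $\mc{U}[0^e1\smf\sigma] = \mc{S}_e[\sigma]$, and let each $\mc{U}[0^e]$ be the one-point structure.
\end{proof}

Suppose that finite structures $\mc{A}_{n,0} \subseteq \mc{A}_{n,1} \subseteq \cdots$ have codes computable from $n$ and $s$. We present $\mc{A}_n = \bigcup_s \mc{A}_{n,s}$ by giving each element $i$ the \emph{name} $\la i,s \ra$, where $s$ is least with $i \in |\mc{A}_{n,s}|$. The sequence $(\mc{A}_n : n \in \Nb)$ is then uniformly computable.

\begin{Lemma}\label{lem-product}
Let $\mc{S}$ be a scheme, and suppose that $\mc{A}_{n,s} = \mc{S}[\sigma_{n,s}]$ for all $s$ and all $n \notin D$. Then $\prod_{C_Z} \mc{A}_n \iso \mc{S}[Z]$ for every $Z$.
\end{Lemma}

\begin{proof}
For $i \in |\mc{S}[Z]|$, let $\nu_i(n)$ be the name of $i$ in $\mc{A}_n$, if it has one. By (a) and (b), each $\mc{S}[Z \rst k]$ is a substructure of $\bigcup_s \mc{A}_{n,s}$ a.e. So each $\nu_i$ is a $C_Z$-function, and $i \mapsto [\nu_i]$ is an embedding.

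Let $[\varphi]$ be any element of the product, and write $\varphi(n) = \la i(n),s(n) \ra$. By (c) there is a $k$ with $\sigma_{n,s(n)} \sqsubseteq Z \rst k$ a.e. Together with (a), this puts $i(n)$ in the finite set $|\mc{S}[Z \rst k]|$ a.e. Hence $i(n)$ is a.e.\ equal to some fixed $i$, and $[\varphi] = [\nu_i]$.
\end{proof}

To pass from products to powers we assemble the factors into one structure, as in~\cite[Section~4]{GS}. For graphs we take the disjoint union $\bigsqcup_m \mc{A}_m$, and for linear orders the sum $\sum_m \mc{A}_m$. In both cases the elements are the pairs $\la m,a \ra$ with $a \in |\mc{A}_m|$. An element of the power is therefore given by two $C$-functions $\theta$ and $\varphi$ with $\varphi(n) \in |\mc{A}_{\theta(n)}|$ a.e. The elements with a given class $[\theta]$ form the \emph{fiber} $\prod_C \mc{A}_{\theta(n)}$. Inequivalent functions $\theta$ differ a.e., so
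\begin{equation}\label{eq-fibers}
\prod\nolimits_C \bigsqcup_m \mc{A}_m \;\iso\; \bigsqcup_{[\theta]} \prod\nolimits_C \mc{A}_{\theta(n)}
\qquad\text{and}\qquad
\prod\nolimits_C \sum_m \mc{A}_m \;\iso\; \sum_{[\theta]} \prod\nolimits_C \mc{A}_{\theta(n)},
\end{equation}
where $[\theta]$ ranges over $\prod_C (\Nb;<)$. The second isomorphism is a case of~\cite[Theorem~6.3]{DHMSSV}.

Let $\mc{R}$ be the Rado graph. It is the unique countable graph in which, for any two disjoint finite sets of vertices, some further vertex is adjacent to all of the first set and to none of the second. Let $\mc{R}^{(\omega)}$ be the disjoint union of infinitely many copies of $\mc{R}$. This graph has a computable presentation.

\begin{Theorem}\label{thm-powers}\
\begin{enumerate}[(1)]
\item For every scheme $\mc{S}$ of graphs there is a computable graph $\mc{G}$ such that $\prod_{C_Z} \mc{G} \iso \mc{G} \sqcup \mc{R}^{(\omega)} \sqcup \mc{S}[Z]$ for every $Z$.
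\item For every scheme $\mc{S}$ of linear orders there is a computable copy $\mc{L}$ of $\omega$ such that $\prod_{C_Z} \mc{L} \iso \omega + \eta + \mc{S}[Z] + \eta$ for every $Z$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We treat the two cases together. For a finite graph $\mc{E}$, form $\mc{E}^+$ by adding, for each set of vertices of $\mc{E}$, a new vertex with exactly that set of neighbors. For a finite linear order $\mc{E}$, form $\mc{E}^+$ by adding a new point at each end and between each two consecutive points. Put $\mc{A}_{m,0} = \mc{S}[\sigma_{m,0}]$ and
\[
\mc{A}_{m,s+1} =
\begin{cases}
\mc{S}[\sigma_{m,s+1}] & \text{if $m \notin D_{s+1}$,}\\
\mc{A}_{m,s}^+ & \text{if $m \in D_{s+1}$ and a number less than $m$ enters $D$ at stage $s+1$,}\\
\mc{A}_{m,s} & \text{otherwise.}
\end{cases}
\]
The string $\sigma_{m,s}$ grows at most $m$ times, and the second case occurs at most $m$ times. So each $\mc{A}_m$ is finite. Put $\mc{G} = \bigsqcup_m \mc{A}_m$ or $\mc{L} = \sum_m \mc{A}_m$, as appropriate. The order $\mc{L}$ has type $\omega$.

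Let $C = C_Z$. We identify the fibers in~\eqref{eq-fibers}. If $\theta$ is a.e.\ equal to a constant $m$, then the fiber is a power of the finite structure $\mc{A}_m$, so it is isomorphic to $\mc{A}_m$. The fiber over $[\id]$ is isomorphic to $\mc{S}[Z]$ by Lemma~\ref{lem-product}.

Suppose that $\theta$ is stray. Take finitely many distinct elements $[\psi_1],\dots,[\psi_\ell]$ of its fiber. Prescribe how a new element should relate to them, by choosing its neighbors among them or its position among them. The atomic diagram of $\psi_1(n),\dots,\psi_\ell(n)$ agrees a.e.\ with that of the given elements. Let $\psi(n)$ be the first stage by which $\theta(n)$ has entered $D$ and all of $\psi_1(n),\dots,\psi_\ell(n)$ have appeared in $\mc{A}_{\theta(n)}$. By (d), $\psi$ is a $C$-function. By Lemma~\ref{lem-late}, the operation $\mc{E} \mapsto \mc{E}^+$ is applied to $\mc{A}_{\theta(n),s}$ for some $s \geq \psi(n)$ a.e. So $\mc{A}_{\theta(n)}$ a.e.\ contains a further element related to $\psi_1(n),\dots,\psi_\ell(n)$ as prescribed. Searching for one defines a $C$-function, and its class is a new element of the prescribed kind. Thus the fiber is isomorphic to $\mc{R}$ in case (1) and has order-type $\eta$ in case (2).

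In case (1), the constant functions contribute a copy of $\mc{G}$. The stray functions contribute $\mc{R}^{(\omega)}$, since the functions $n \mapsto n+j$ for $j \geq 1$ are stray and pairwise inequivalent.

In case (2), the constant functions form an initial segment of $\prod_C (\Nb;<)$ and contribute $\omega$. There are stray classes on both sides of $[\id]$, for example those of $n \mapsto n-1$ and $n \mapsto n+1$. A sum of copies of $\eta$ over a non-empty countable order has type $\eta$. So the power has type $\omega+\eta+\mc{S}[Z]+\eta$.
\end{proof}

It remains to make the prescribed part easy to locate. For a graph $\mc{B}$, let $\widehat{\mc{B}}$ be $\mc{B}$ together with one new vertex adjacent to all the others.

\begin{Lemma}\label{lem-marks}
If $\mc{B}$ is a graph and $\mc{J}$ is a computable graph, then $\dgsp(\mc{J} \sqcup \widehat{\mc{B}}) = \dgsp(\mc{B})$. If $\mc{B}$ is a linear order, then $\dgsp(\omega+\eta+1+\mc{B}+1+\eta) = \dgsp(\mc{B})$.
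\end{Lemma}

\begin{proof}
A presentation of $\mc{B}$ computes one of the larger structure. Conversely, in any presentation of the larger structure, a copy of $\mc{B}$ is formed by the neighbors of one fixed vertex, or by the points between two fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $C = C_X$. Since $X \geqT 0''$, we have $C \leqT X$, and $T_C$ is c.e.\ in $X$. By Lemma~\ref{lem-upper}, every cohesive product over $C$ has an $X$-computable presentation. This gives one direction of each item.

For the other direction of (1), let $\mc{B}$ be $X$-computable. Take a scheme with $\mc{S}[X] \iso \mc{B}$ by Lemma~\ref{lem-scheme}, and put $\mc{A}_{n,s} = \mc{S}[\sigma_{n,s}]$ for all $n$ and $s$. Each $\mc{A}_n$ is finite, and $\prod_C \mc{A}_n \iso \mc{B}$ by Lemma~\ref{lem-product}.

For (2), a spectrum containing $\degT(X)$ is the spectrum of an $X$-computable graph $\mc{B}$ by Theorem~\ref{thm-HKSS}. Apply Theorem~\ref{thm-powers} to a scheme with $\mc{S}[X] \iso \widehat{\mc{B}}$. The resulting power has spectrum $\dgsp(\mc{B})$ by Lemma~\ref{lem-marks}. For (3), given an $X$-computable linear order $\mc{B}$, do the same with $1+\mc{B}+1$.
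\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-universal}]
Apply Theorem~\ref{thm-powers} to the two schemes $\mc{U}$ of Lemma~\ref{lem-scheme}, and put $\mc{J} = \mc{G} \sqcup \mc{R}^{(\omega)}$. An $X$-computable $\mc{B}$ is isomorphic to $\mc{U}[Z]$ for some $Z \leqT X$, and then $C_Z \leqT X \oplus 0''$ is as required. The statements about spectra follow from Theorem~\ref{thm-HKSS} and Lemma~\ref{lem-marks}.
\end{proof}

\section{Degrees of cohesive powers over effective cohesive sets}\label{sec-degrees}

Call $A$ a \emph{trace} of a cohesive set $C$ if $A = \{k : C \subseteq^* Q_k\}$ for some uniformly c.e.\ sequence $(Q_k)$. We obtain restrictions on degrees from restrictions on traces, and we realize degrees by coding traces into graphs.

\begin{Lemma}\label{lem-trace}
If a cohesive power over $C$ has degree $\mathbf{d}$, then some trace of $C$ represents $\mathbf{d}$.
\end{Lemma}

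\begin{proof}
Let $X \in \mathbf{d}$. By Theorem~\ref{thm-Knight}, $X \oplus \ol{X} \leqe A$ for the existential type $A$ of some tuple in the power. Since $X$ computes a presentation, $A$ is c.e.\ in $X$. An existential formula is true of the tuple exactly when it is true of its representatives a.e., so $A$ is a trace.
\end{proof}

We adapt the coding by cycles from~\cite[Theorem~3.3]{GS}. For a set $A$, the graph $\mc{F}(A)$ consists of a \emph{center}, infinitely many one-way infinite paths (\emph{rays}) starting at the center, and one cycle of length $k+3$ through the center for each $k \in A$. These rays and cycles meet only at the center. For a uniformly c.e.\ sequence $\vec V = (V_n)$, let $\mc{H}(\vec V) = \bigsqcup_n \mc{F}(V_n)$. We present it computably by letting the name of a vertex record $n$, the ray or cycle it lies on, and its position there. For a cycle of length $k+3$, the name also records the stage at which $k$ entered $V_n$. For a $C$-function $\theta$, put $V_\theta = \{k : k \in V_{\theta(n)} \text{ a.e.}\}$.

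\begin{Lemma}\label{lem-flowers}
Suppose that $V_{\id} = A$ and that $V_\theta \in \{A,\Nb\}$ for every stray $\theta$. Then the spectrum of $\prod_C \mc{H}(\vec V)$ consists of the degrees in which $A$ is c.e.
\end{Lemma}

\begin{proof}
The vertices of the power that are a.e.\ centers correspond to the classes $[\theta]$, and no two of them are adjacent. Any other vertex $[\varphi]$ has exactly two neighbors, because the two neighbors of $\varphi(n)$ can be computed from its name. If the distance from $\varphi(n)$ to its center tends to infinity along $C$, then the component of $[\varphi]$ is a two-way infinite path. The rays give infinitely many such components. If the distance is a.e.\ constant, then $[\varphi]$ lies on a path leaving a center. This path closes into a cycle of length $k+3$ if $\varphi(n)$ a.e.\ lies on a cycle of that length, and it is a ray if there is no such $k$. So the component of the center corresponding to $[\theta]$ is $\mc{F}(V_\theta)$.

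The power is therefore the disjoint union of $\mc{H}(\vec V)$, infinitely many two-way infinite paths, some number of copies of $\mc{F}(\Nb)$, and a non-zero number of copies of $\mc{F}(A)$. Any oracle that enumerates $A$ can present this graph. Any presentation enumerates $A$ by listing the cycles through the center corresponding to $[\id]$.
\end{proof}

\subsection*{One degree for all cohesive sets}

The following theorem contains Theorem~\ref{thm-degrees}(1).

\begin{Theorem}\label{thm-uniform}
The following are equivalent for a Turing degree $\mathbf{d}$.
\begin{enumerate}[(1)]
\item Some $\Pi_2$ set represents $\mathbf{d}$.
\item There is a computable graph all of whose cohesive powers have degree $\mathbf{d}$.
\item There is a computable structure all of whose powers over $\Delta_3$ cohesive sets have degree $\mathbf{d}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (1), and let $A = \{k : \forall i\, \exists j\, P(k,i,j)\}$ represent $\mathbf{d}$, with $P$ computable. Put $V_n = \{k : \forall i<n\; \exists j\, P(k,i,j)\}$. For every cohesive $C$ and every $C$-function $\theta$ that tends to infinity, $V_\theta = A$. So (2) holds by Lemma~\ref{lem-flowers}. Clearly (2) implies (3).

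Assume (3), and let $X \in \mathbf{d}$. Lemma~\ref{lem-upper}, applied to a $\Pi_1$ cohesive set, gives $X \leqT 0''$. Using $0'''$, we choose infinite c.e.\ sets $\Nb = U_0 \supseteq U_1 \supseteq \cdots$. At step $s = \la a,b \ra$, let $U = U_s \cap W_s$ if this set is infinite, and let $U = U_s$ otherwise. Let $(Q_k)$ be the $a$th uniformly c.e.\ sequence, and ask the following $\Sigma_3$ question. Are there $k$ and $i$ such that $U \cap Q_k$ is infinite and $W_i$ is an infinite subset of $U \setminus Q_k$? If not, put $U_{s+1} = U$. If so, find such a pair. Put $U_{s+1} = W_i$ if $k \in W_b^X$, and put $U_{s+1} = U \cap Q_k$ otherwise.

Each $W_s$ either includes $U_{s+1}$ or has finite intersection with it. So the c.e.\ sets that include some $U_s$ form a prime filter whose index set is computable from $0'''$. Let $C \leqT 0''$ be the cohesive set given by Lemma~\ref{lem-filter}. By Lemma~\ref{lem-trace}, some trace $A = \{k : C \subseteq^* Q_k\}$ represents $\mathbf{d}$. Let $a$ be an index of $(Q_k)$, and choose $b$ with $A = W_b^X$.

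At step $\la a,b \ra$ the answer was no, since a positive answer makes $A \neq W_b^X$. Let $U$ be the set used at that step. If $U \cap Q_k$ is infinite, then $Q_k$ has infinite intersection with every later $U_s$, as otherwise $U_s \setminus Q_k$ would be an infinite c.e.\ subset of $U \setminus Q_k$. Hence $k \in A$. Conversely, $k \in A$ implies that $C \subseteq^* U \cap Q_k$. Thus $A = \{k : U \cap Q_k \text{ is infinite}\}$, which is $\Pi_2$.
\end{proof}

For example, the theorem applies to the degree of any $X \leqT 0'$, which is represented by $X \oplus \ol{X}$. It also applies to the degree of any $\Sigma_2$ set $X \geqT 0'$, which is represented by $\ol{X} \oplus \ol{0'}$.

\subsection*{Controlling the complexity of the cohesive set}

For a set $A$, define
\[
A^\sharp = \{e : \exists u \in W_e^{0'}\, (F_u \cap A = \emptyset)\}.
\]
Then $A^\sharp \leqe \ol{A} \oplus \ol{0'}$, and every set enumeration reducible to $\ol{A} \oplus \ol{0'}$ is many-one reducible to $A^\sharp$. So the condition on $A$ in Theorem~\ref{thm-degrees}(2) says that $A^\sharp \leqT 0''$. The role of Theorem~\ref{thm-machine} is now played by a finite injury construction.

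\begin{Lemma}\label{lem-generic}
There are a uniformly c.e.\ sequence $(V_n)$, with uniformly computable approximations $V_{n,0} \subseteq V_{n,1} \subseteq \cdots$, and a c.e.\ set $E$ with the following properties. We have $V_m = \Nb$ for all $m \in E$, and $V_n = \emptyset$ for infinitely many $n$. Moreover, let $F$ and $G$ be disjoint finite sets, and suppose that $e$ satisfies
\begin{equation}\label{eq-chances}
\forall b\; \exists n>b\; \exists s\; \bigl(\varphi_{e,s}(n)\da > b \;\land\; \varphi_{e,s}(n) \neq n \;\land\; V_{n,s} \cap G = \emptyset\bigr).
\end{equation}
Then there are infinitely many $n$ such that $\varphi_e(n)\da \in E$, $F \subseteq V_n$, and $V_n \cap G = \emptyset$.
\end{Lemma}

\begin{proof}
List the triples $(e,F,G)$ with $F \cap G = \emptyset$ so that each occurs infinitely often, and call the $r$th entry \emph{requirement $r$}. All sets start empty. At stage $s+1$, requirement $r \leq s$ \emph{needs attention} if it has no witness and there is an $n$ such that
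\begin{itemize}
\item $\varphi_{e,s}(n)\da \neq n$ and $V_{n,s} \cap G = \emptyset$, and
\item both $n$ and $\varphi_e(n)$ exceed $3^r$ and all current witnesses of requirements less than $r$.
\end{itemize}
The least requirement that needs attention acts. It takes such an $n$ as its witness, adds $F$ to $V_n$, puts $\varphi_e(n)$ into $E$, and puts every number into $V_{\varphi_e(n)}$. It also cancels the witnesses of all greater requirements.

By induction, requirement $r$ acts at most $2^r$ times. The sets $V_n$ with $n \leq 3^r$ are changed only by requirements less than $r$, which change fewer than $2^{r+1}$ sets in all. So infinitely many $V_n$ are empty.

Suppose that the triple of requirement $r$ satisfies~\eqref{eq-chances}. Apply~\eqref{eq-chances} with $b$ greater than $3^r$, than the last stage at which a smaller requirement acts, and than all their witnesses. The resulting $s$ exceeds $b$, so at the end of stage $s+1$ requirement $r$ has a witness $n$ that is never canceled. The set $V_n$ does not change after the action that appoints $n$. Hence $n$ has the three desired properties, and $n>3^r$. Since the triple occurs for infinitely many $r$, there are infinitely many such $n$.
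\end{proof}

\begin{Theorem}\label{thm-cones}
There is a computable graph $\mc{H}$ with the following property. If $Y \geqT 0'$ and $A^\sharp \leqT Y'$, then there is a cohesive set $C \leqT Y$ such that $\dgsp(\prod_C \mc{H})$ consists of the degrees in which $A$ is c.e.
\end{Theorem}

\begin{proof}
Let $\mc{H} = \mc{H}(\vec V)$ for the sequence from Lemma~\ref{lem-generic}. Call a c.e.\ set $W$ \emph{large} if for every finite $G \subseteq \ol{A}$ there are infinitely many $n \in W$ with $V_n \cap G = \emptyset$. The set $\Nb$ is large, and large sets are infinite. If $G_0$ and $G_1$ witness that two sets are not large, then $G_0 \cup G_1$ witnesses that their union is not large.

Given a c.e.\ set $W$, let $\varphi_e$ be the function $n \mapsto n+1$ restricted to $W$. If infinitely many $n \in W$ have $V_n \cap G = \emptyset$, then~\eqref{eq-chances} holds. Lemma~\ref{lem-generic} gives the converse. Since~\eqref{eq-chances} is $\Pi_2$, the finite sets $G$ for which it fails are c.e.\ in $0'$, uniformly in an index of $W$. Therefore $A^\sharp$ decides which c.e.\ sets are large.

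Let $U_0 = \Nb$. Let $U_{i+1} = U_i \cap W_i$ if this set is large, and let $U_{i+1} = U_i$ otherwise. Let $\mf{p}$ consist of the c.e.\ sets that include some $U_i$. Every $U_i$ is large, and $W_i \in \mf{p}$ if and only if $U_i \cap W_i$ is large. If $U_j \subseteq W_a \cup W_b$ with $j \geq a,b$, then $U_j \cap W_a$ or $U_j \cap W_b$ is large, so $W_a$ or $W_b$ is in $\mf{p}$. Thus $\mf{p}$ is a prime filter whose index set is computable from $A^\sharp$. Let $C \leqT Y$ be given by Lemma~\ref{lem-filter}. We check the hypotheses of Lemma~\ref{lem-flowers}.

Fix $k$, and let $W_i = \{n : k \in V_n\}$. If $k \notin A$, then $G = \{k\}$ shows that $W_i$ is not large. If $k \in A$, apply Lemma~\ref{lem-generic} to $n \mapsto n+1$ restricted to $U_i$, with $F = \{k\}$ and an arbitrary finite $G \subseteq \ol{A}$. It shows that $U_i \cap W_i$ is large. Hence $V_{\id} = A$.

Now let $\theta$ be stray, let $W_i = \{n : \theta(n)\da \in E\}$, and let $G \subseteq \ol{A}$ be finite. We have $n \in U_i$, $V_n \cap G = \emptyset$, and $\theta(n) \neq n$ a.e., and $\theta$ tends to infinity along $C$. So the restriction of $\theta$ to $U_i$ satisfies~\eqref{eq-chances}. By Lemma~\ref{lem-generic} with $F = \emptyset$, infinitely many $n \in U_i \cap W_i$ have $V_n \cap G = \emptyset$. Thus $U_i \cap W_i$ is large, so $\theta(n) \in E$ a.e.\ and $V_\theta = \Nb$.
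\end{proof}

\begin{Corollary}\label{cor-optimal}
For every $k \geq 2$ there is a $\Delta_k$ cohesive set $C$ such that $\prod_C \mc{H}$ has degree $0^{(k)}$. On the other hand, for every $k \geq 3$ there is a $\Delta_k$ cohesive set that is neither $\Sigma_{k-1}$ nor $\Pi_{k-1}$ and over which every cohesive product has a $\Delta_3$ presentation.
\end{Corollary}

\begin{proof}
Let $Y = 0^{(k-1)}$ and $A = \ol{Y'}$. Both $Y$ and $\ol{Y}$ are many-one reducible to $A$, so $Y' \leqe A$, and $A$ represents $\degT(Y')$. Also, $A^\sharp$ is c.e.\ in $Y$. Theorem~\ref{thm-cones} gives the first statement.

For the second, let $B = \{c_0<c_1<\cdots\}$ be a $\Pi_1$ cohesive set, and let $C = \{c_{2i+Y(i)} : i \in \Nb\}$. Then $C \leqT Y$, and both $Y$ and $\ol{Y}$ are preimages of $C$ under $0'$-computable functions. So $C$ has the stated complexity. Since $T_C = T_B \leqT 0''$, Lemma~\ref{lem-upper} applies.
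\end{proof}

For $\Delta_2$ cohesive sets, the hypothesis on $A^\sharp$ is forced. The reason is that their traces are closed under universal quantification. This is a relative of Shafer's saturation theorem~\cite{Sha}, and the proof makes a similar use of an approximation to $C$.

\begin{Lemma}\label{lem-closure}
If $C$ is a $\Delta_2$ cohesive set and $A$ is a trace of $C$, then $A^\sharp \leqT 0''$.
\end{Lemma}

\begin{proof}
Let $(C_s)$ be a computable approximation to $C$ by finite sets. Given a uniformly c.e.\ sequence $(P_u)$, enumerate a set $P$ as follows. For each $j$ and $s$, put into $P$ the least element greater than $j$ of $C_s \cap \bigcap_{u<j} P_{u,s}$, if there is one, and say that $j$ \emph{contributes} it. We claim that
\begin{equation}\label{eq-forall}
C \subseteq^* P \quad\Longleftrightarrow\quad \forall u\, (C \subseteq^* P_u).
\end{equation}
Suppose that $C \subseteq^* P_u$ for all $u<j$. Then $C \cap \bigcap_{u<j} P_u$ has a least element $n_j>j$, and $j$ contributes $n_j$ for all large $s$. In particular, $j$ contributes only finitely many numbers. If the right side of~\eqref{eq-forall} holds, then the numbers $n_j$ make $C \cap P$ infinite, so $C \subseteq^* P$. Otherwise, let $u$ be least with $C \cap P_u$ finite. Each $j \leq u$ contributes finitely many numbers, and each $j>u$ contributes only members of $P_u$. So $C \cap P$ is finite. This proves~\eqref{eq-forall}.

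Let $A = \{k : C \subseteq^* Q_k\}$. Write the $\Pi_2$ relation $u \notin W_e^{0'}$ as $\forall i\, \exists j\, S(e,u,i,j)$ with $S$ computable. Given $e$, put
\[
P_u = \{n : \forall i<n\; \exists j\, S(e,u,i,j)\} \;\cup\; \bigcup_{k \in F_u} Q_k.
\]
By cohesiveness, $C \subseteq^* P_u$ if and only if $u \notin W_e^{0'}$ or $F_u \cap A \neq \emptyset$. By~\eqref{eq-forall}, $e \notin A^\sharp$ if and only if $C \subseteq^* P$. An index for $P$ is computable from $e$, so $A^\sharp \leqT T_C \leqT 0''$.
\end{proof}

Lemmas~\ref{lem-trace} and~\ref{lem-closure} prove one direction of Theorem~\ref{thm-degrees}(2), and Theorem~\ref{thm-cones} with $Y = 0'$ proves the other. Corollary~\ref{cor-optimal} and the next proposition prove Theorem~\ref{thm-degrees}(3).

Recall that $X$ has \emph{hyperimmune-free} degree if every $X$-computable function has a computable bound. A function $f \colon \Nb \to \{0,1\}$ is \emph{$\dnc_2$ relative to $X$} if $f(j) \neq \varphi_j^X(j)$ whenever the latter is defined.

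\begin{Proposition}\label{prop-gap}
For every $k \geq 2$ there is a degree below $0^{(k)}$ that is not the degree of any cohesive power over any $\Delta_k$ cohesive set.
\end{Proposition}

\begin{proof}
We first show that if $\degT(X)$ is hyperimmune-free and is the degree of a cohesive power over $C$, then $T_C$ computes a function that is $\dnc_2$ relative to $X$. By Lemma~\ref{lem-trace}, a trace $A = \{m : C \subseteq^* Q_m\}$ represents $\degT(X)$. So there is a c.e.\ set $\Gamma$ of triples $(x,i,F)$ such that $X(x) = i$ if and only if some $(x,i,F) \in \Gamma$ has $F \subseteq A$. Since $A$ is c.e.\ in $X$, the oracle $X$ can find such a triple for each $x$. Hence there is a computable $h$ such that one appears in the finite set $\Gamma_{h(x)}$.

Define a partial computable $\xi_n(x)$ by searching for a triple $(x,i,F) \in \Gamma_{h(x)}$ with $n \in \bigcap_{m \in F} Q_m$ and returning $i$. For fixed $x$ there are finitely many candidates, and a.e.\ the successful ones are exactly those with $F \subseteq A$. So $\xi_n(x) = X(x)$ a.e. Consequently, if $\varphi_j^X(j)$ converges, then $\varphi_j^{\xi_n}(j)$ converges to the same value a.e. The characteristic function of
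\[
\bigl\{j : C \subseteq^* \{n : \varphi_j^{\xi_n}(j)\da = 0\}\bigr\}
\]
is therefore $\dnc_2$ relative to $X$, and $T_C$ computes it.

Let $Y = 0^{(k)}$. Every $\Delta_k$ cohesive set has $T_C \leqT Y$. So it suffices to build $X \leqT Y$ of hyperimmune-free degree such that $Y$ computes no function that is $\dnc_2$ relative to $X$. We use the forcing step of Miller and Martin~\cite{MM}. Given $e$, a computable perfect binary tree $S_e$, and a string $\rho \in S_e$, the oracle $0''$ finds a computable perfect subtree $S_{e+1}$ whose paths all extend $\rho$ and which has one of two properties: $\varphi_e^Z$ is total for no path $Z$, or one computable function bounds $\varphi_e^Z$ for all paths $Z$. By keeping only one branch at every second splitting, we also arrange that every node of $S_{e+1}$ has an extension in $S_e \setminus S_{e+1}$. Call $\tau$ an \emph{$e$-exit} if $\tau \notin S_{e+1}$ and both immediate extensions of $\tau$ are in $S_e$. From indices for the two trees, compute $j_e$ such that $\varphi_{j_e}^Z(j_e) = Z(|\tau|)$ whenever $\tau$ is the shortest $e$-exit with $\tau \sqsubseteq Z$.

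Using $Y$, we maintain a list $2^{<\Nb} = S_0 \supseteq \dots \supseteq S_m$ and a string $\rho \in S_m$. At stage $s$, look for the least $e<m$ that has never acted and has $\varphi_{e,s}^Y(j_e)\da = i \in \{0,1\}$. If there is one, it acts: replace $\rho$ by $\tau\smf i$, where $\tau$ is a shortest $e$-exit extending $\rho$, and delete the trees after $S_e$. In any case, append one new tree by the forcing step, and extend $\rho$ properly inside that tree.

The strings $\rho$ only grow, so their union $X$ is computable from $Y$. Each $e$ acts at most once, so each $S_e$ is eventually defined permanently, and $X$ is a path through its final version. Thus $X$ has hyperimmune-free degree. If $e$ acts, then $\varphi_e^Y(j) = \varphi_j^X(j)$ for the value $j$ of $j_e$ at that stage. If $e$ never acts, then $\varphi_e^Y$ does not take a value in $\{0,1\}$ at the final $j_e$. In neither case is $\varphi_e^Y$ a $\dnc_2$ function relative to $X$.
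\end{proof}

\section{Further questions}\label{sec-q}

The main problems left open concern cohesive sets simpler than those of Theorem~\ref{thm-main}.

\begin{FQuestions*}\
\begin{enumerate}[(A)]
\item Suppose that all powers of a computable structure over $\Delta_2$ cohesive sets have degree $\mathbf{d}$. Must a $\Pi_2$ set represent $\mathbf{d}$?

\medskip

\item Is every degree spectrum containing $0'$ the spectrum of a cohesive power over a $\Delta_2$ cohesive set? By Proposition~\ref{prop-gap}, this fails with $0''$ in place of $0'$.

\medskip

\item When $X = 0''$, can the cohesive set in Theorem~\ref{thm-main} be chosen $\Pi_2$?

\medskip

\item Which other familiar classes contain a computable structure whose cohesive powers realize all the degree spectra of the class?
\end{enumerate}
\end{FQuestions*}

\end{document}
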